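# Generalised $G_2$-structures with full holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witt showed that a weakly integrable generalised $G_2$-structure with closed 3-form $H$ is equivalent to a pair of spinors which are parallel for the connections $\nabla^\pm$ with torsion $\pm H$ and satisfy a dilaton equation. We sharpen this for compact manifolds. The dilaton equation can be dropped, and the resulting restriction on the holonomy is optimal. For every $k\ge4$, and for both even and odd type, we construct a compact simply connected solution with $b_2=k$ on which both connections have holonomy exactly $G_2$.

# 0. Introduction

In [W], Witt extended Hitchin's variational principle to even and odd forms on a 7-manifold whose stabiliser in $Spin(7,7)$ is $G_2\times G_2$. Up to a B-field, such a *structure form* is a bispinor $\rho=e^{-F}\Psi_+\otimes\Psi_-$ built from two unit spinors. It has a companion $\hat\rho$ of the opposite parity. Given a closed 3-form $H$, the structure is *weakly integrable* if
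$$d_H\rho=d\rho+H\wedge\rho=\lambda\hat\rho \tag{0.1}$$
for a constant $\lambda\ne0$. The main theorem of [W, §3.3.1] states that (0.1) is equivalent to
$$\nabla^\pm\Psi_\pm=0,\qquad (dF\pm\tfrac12H+\lambda_\pm)\Psi_\pm=0. \tag{0.2}$$
Here $\nabla^\pm=\nabla\pm\frac12H$, while $\lambda_\pm=\lambda$ for odd $\rho$ and $\lambda_\pm=\pm\lambda$ for even $\rho$. In particular, both holonomy groups lie in $G_2$. For $\lambda=0$ the equations (0.2) describe *strong* integrability, which forces $H=0$ on a compact manifold [W, §3.3.2].

The existence of solutions with $\lambda\neq0$ was left open in [W]. Fino and Tomassini [FT] found some on compact quotients of $SU(2)\ltimes\mathbb H$. For the weaker problem with a single connection, the survey [FF] lists compact product examples and constructs complete non-compact ones. Further compact examples come from the Bismut Hermitian–Einstein threefolds of [ALL, ALLR], whose restricted holonomy lies in $SU(2)$.

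We first observe that on a compact manifold the existence of parallel spinors for $\nabla^+$ and $\nabla^-$ already yields a solution of (0.2) (Theorem 1.1). This is a spinorial counterpart of the variational argument used in [KS].

Our main result is Theorem 3.7. *For every $k\ge4$ and either parity, (0.1) has a solution with $\lambda\neq0$ on a compact simply connected manifold with $b_2=k$ such that*
$$\mathrm{Hol}(\nabla^+)=\mathrm{Hol}(\nabla^-)=G_2 .$$
We know of no compact example in the literature with closed $H\ne0$ and this property. In physical terms these are the internal spaces of $\mathcal N=(1,1)$ $AdS_3$ backgrounds [MT] with pure NS-NS flux.

The construction starts from a toric solution with holonomy $SU(2)$. We obtain it by gluing an ALE space into $(S^3\times S^3)/\mathbb Z_m$ and solving the generalised Monge–Ampère equation of [HLRUZ]. Related gluings appear in [ALLR, Br]. We then deform the differential $d_H$ itself and solve the deformed equation. The obstructions are computed by equivariant localisation, and removed by a finite symmetry and a variation of the flux. A similar division of obstructions occurs for nearly Kähler metrics in [Z]. For a sequence of parameters, T-duality turns the result into a solution of (0.1) on a new smooth manifold.

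The first chapter treats the linear theory of (0.1) on an arbitrary compact manifold. The second builds the manifolds and the deformed differential. The third solves the equations and computes the holonomy.

# 1. Linear theory

In this chapter we express $d_H$ through two commuting Dirac operators. This reduces the linearisation of (0.1) to matrices of size at most four. For torsion-free structures, related identities appear in [ACSST].

## 1.1 Bispinors and forms

Let $(M^7,g)$ be connected and spin, with real spinor bundle $\Delta$, Dirac operator $\partial\!\!\!/$ and closed 3-form $H$. On spinors, $\nabla^\pm_X=\nabla_X\pm\frac14X\lrcorner H$. A section $X+\xi$ of $E=T\oplus T^*$ acts on forms by $X\lrcorner+\xi\wedge$, and we put $\langle e,f\rangle=ef+fe$.

We have $E=V_+\oplus V_-$. A vector denoted $x$ is identified with $-x+x^\flat\in V_+$, and a vector denoted $y$ with $y+y^\flat\in V_-$.

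We recall the following facts from [W, §§1.5, 1.6, 3.3.1]. The odd forms and the even forms are each isomorphic to $\Delta\otimes\Delta$. A vector $x$ acts on the first factor. A vector $y$ acts on the second, with sign $+$ on odd forms and $-$ on even forms. The operator $\Box$ with $\hat\rho=\Box\rho$ becomes the identity. Up to sign it is the volume element of $V_+$, so $\widehat{k\rho}=\pm k\hat\rho$ for $k\in Pin(7,7)$. Finally, put
$$D_+(\psi\otimes\psi')=(\partial\!\!\!/+\tfrac14H)\psi\otimes\psi'+\sum e_i\psi\otimes\nabla_i^-\psi',$$
$$D_-(\psi\otimes\psi')=\psi\otimes(\partial\!\!\!/-\tfrac14H)\psi'+\sum\nabla^+_i\psi\otimes e_i\psi'.$$
These operators are elliptic and self-adjoint, and $d_H$ is given by
$$C=\tfrac12(D_++D_-)\ \text{ on odd forms},\qquad C'=\tfrac12(D_+-D_-)\ \text{ on even forms}.$$
As $d_H^2=0$, the operators $D_\pm$ commute and have the same square $D^2$.

For $e=x+y$ we write $\mathcal L_e=\{d_H,e\}$. On odd forms this is $C'(x+y)+(x-y)C$. If $\nabla^+x=0$ and $\nabla^-y=0$, then $x$ commutes with $D_-$, $y$ commutes with $D_+$, and
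$$\mathcal L_x=\tfrac12\{D_+,x\},\qquad \mathcal L_y=-\tfrac12\{D_-,y\} \tag{1.1}$$
are the Lie derivatives along $-x$ and $y$.

## 1.2 The dilaton equation

**Theorem 1.1.** *Let $M$ be compact and suppose that $\nabla^+$ and $\nabla^-$ each admit a non-zero parallel spinor. Then there are unit spinors $\Psi_\pm$, a function $F$ and constants with $|\lambda_+|=|\lambda_-|$ which satisfy (0.2). The constants vanish if and only if $H=0$.*

**Proof:** Since $dH=0$, Bismut's formula [Bi] reads
$$(\partial\!\!\!/\pm\tfrac14H)^2=(\nabla^{\pm})^*\nabla^\pm+\tfrac14\mathrm{Scal}-\tfrac18|H|^2 .$$
Let $\Lambda$ be the lowest eigenvalue of the scalar operator with the same potential, and $e^{-F}$ a positive eigenfunction. Then
$$\|(\partial\!\!\!/\pm\tfrac14H)(e^{-F}\psi)\|^2=\int_M e^{-2F}\big(|\nabla^\pm\psi|^2+\Lambda|\psi|^2\big).$$
Hence the $\Lambda$-eigenspace of $(\partial\!\!\!/\pm\frac14H)^2$ consists of the $e^{-F}\Psi$ with $\nabla^\pm\Psi=0$. It is non-zero, so it contains an eigenspinor $e^{-F}\Psi_\pm$ of $\partial\!\!\!/\pm\frac14H$, with eigenvalue $\lambda_\pm$ of square $\Lambda$.

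For parallel $\Psi$ we have $(\partial\!\!\!/\pm\frac14H)(e^{-F}\Psi)=-e^{-F}(dF\pm\frac12H)\Psi$, which gives (0.2). If $\Lambda=0$, then $H=0$ by [W, §3.3.2]. If $H=0$, then $g$ is Ricci-flat and $\Lambda=0$. ∎

## 1.3 The linearised equation

Let $M$ be compact and $\rho$ an odd solution with $\lambda>0$, so that $D_\pm\rho=\lambda\rho$. If $\Psi$ is $\nabla^+$-parallel and $(dF+\frac12H+\nu)\Psi=0$, then
$$D_+(e^{-F}\Psi\otimes\psi)=\nu e^{-F}\Psi\otimes\psi+e^{-F}\sum e_i\Psi\otimes\nabla^-_i\psi, \tag{1.2}$$
and the two terms are orthogonal. The analogous formula holds for $D_-$.

Let $P_+$ and $P_-$ project onto $\Psi_+\otimes\Delta$ and $\Delta\otimes\Psi_-$. The map $\rho\mapsto\hat\rho$ is equivariant, and $\Box$ commutes with $\Lambda^2V_\pm$ and anticommutes with $V_+\otimes V_-$. The linearisation of (0.1) is therefore
$$L=C-\lambda+2\lambda(1-P_+)(1-P_-).$$
The infinitesimal gauge transformations are
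$$G(x+y)=\mathcal L_{x+y}\rho=(C'+\lambda)x\rho+(C'-\lambda)y\rho .$$
Their component in $\Psi_+^\perp\otimes\Psi_-^\perp$ is
$$\tfrac12e^{-F}\sum\big(e_i\Psi_+\otimes(\nabla^-_iy)\Psi_--(\nabla^+_ix)\Psi_+\otimes e_i\Psi_-\big). \tag{1.3}$$

**Proposition 1.2.**

(i) *$\ker L=\mathrm{im}\,G\oplus\mathbb R\rho\oplus\mathcal K$, where $\mathcal K$ is the space on which $D_+=D_-=-\lambda$.*

(ii) *Every $\gamma\in\mathrm{im}\,G$ has a preimage $e$ with $\|e\|_{L^2_1}\lesssim\|\gamma\|_{L^2}$.*

(iii) *Let $P_0$ be the orthogonal projection onto $\ker L$, and suppose that $c^{-2}$ is not an eigenvalue of $D^2$. Then $(1+cC')(L+P_0):L^2_{l+1}\to L^2_l$ is an isomorphism.*

(iv) *The first order operator $(L,C'L,G^*)$ has injective symbol.*

**Proof:** The pair $(D_+,P_+)$ commutes with the pair $(D_-,P_-)$, so $D^2$ commutes with all four operators. By (1.2), $P_\pm D_\pm P_\pm=\lambda P_\pm$. On the eigenspace $D^2=\mu^2$, with $\mu\geq 0$, an irreducible module for either pair is thus of one of three kinds:

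- I: a plane with orthonormal basis $f,f'$, on which $P_\pm=\mathrm{diag}(1,0)$ and $D_\pm=\begin{pmatrix}\lambda&b\\b&-\lambda\end{pmatrix}$, with $b=\sqrt{\mu^2-\lambda^2}>0$;
- II: a line with $P_\pm=1$ and $D_\pm=\lambda=\mu$;
- III: a line with $P_\pm=0$ and $D_\pm=\nu\in\{\mu,-\mu\}$.

The eigenspace is an orthogonal sum of tensor products of these. If we identify $x+y$ with $x\rho+y\rho$, then $L$ and $G$ preserve the summands. Up to exchanging the factors, the cases are as follows.

| Summand | Eigenvalues of $L$ | Kernel of $L$ |
|---|---|---|
| III⊗III | $C+\lambda$, with $C\in\{0,\pm\mu\}$ | the summands of $\mathcal K$ |
| II⊗II | $0$ | $\mathbb R\rho$, by (1.2) |
| II⊗III | $\frac12(\nu-\lambda)$ | the image of $G=-\frac12(\nu+\lambda)$ |
| I⊗III | $0,\ \nu$ | spanned by $Gf=\frac12(bf'-(\lambda+\nu)f)$ |
| I⊗I | $0,\ -\lambda$, the roots of $t^2+\lambda t-b^2$ | spanned by $G(f'\otimes f)=-G(f\otimes f')=\frac b2(f\otimes f-f'\otimes f')$ |

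This proves (i) and (ii). It also shows that $L+P_0$ has bounded inverse on $L^2$.

The operator in (iii) is bounded because $C'C=0$, and it is invertible on each eigenspace. For large $\mu$, split the eigenspace as $\mathrm{im}\,C\oplus\ker C$. On the first summand $C^2=\mu^2$ and $C'=0$, and on the second $C'^2=\mu^2$. Since $L+P_0=C+O(1)$ has bounded inverse, so has its compression to $\ker C$. Hence the diagonal blocks of $(1+cC')(L+P_0)$ have inverses of size $O(\mu^{-1})$, and the off-diagonal blocks are $O(1)$ and $O(\mu)$. The whole inverse is $O(\mu^{-1})$, which gives (iii).

Finally, the table gives $\|P_0\psi\|_{L^2_1}\lesssim\|G^*\psi\|_{L^2}+\|\psi\|_{L^2}$. Together with (iii), this is an elliptic estimate for $(L,C'L,G^*)$, and (iv) follows. ∎

# 2. Topology

Our manifolds carry an action of $T^5$ whose orbit space is a polygon. We label each side by a null vector in $\mathbb R^{5,5}$, so that T-duality acts on the labels. We then show how a deformation of the differential changes the labels, and choose parameters for which the new labels define a smooth manifold.

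## 2.1 Labelled polygons and T-duality

Fix $m\ge6$. Let $S$ be the minimal resolution of $\mathbb C^2/\mathbb Z_m$, where $\mathbb Z_m\subset SU(2)$ acts diagonally on $(z_1,z_2)$. It has toric curves $E_0,\dots,E_m$, of which $E_1,\dots,E_{m-1}$ are compact, and $E_0$ lies over $\{z_1=0\}$.

Let $N\subset S\times\mathbb C^2_w$ be the complement of the preimages of the sets $\{z_i=w_i=0\}$. The group $\mathbb R^2$ acts on $N$ by rescaling the pairs $(z_i,w_i)$. The quotient $X$ is a resolution of $(S^3\times S^3)/\mathbb Z_m$. We put $M_0=X\times S^1$, with coordinate $\chi$ on the circle, and write
$$\log z_i=\sigma_i+i\theta_i,\quad \log w_i=\tau_i+i\phi_i,\quad s=\sigma-\tau,\quad \alpha=\theta_1+\theta_2,\quad\beta=\phi_1+\phi_2,$$
$$X_z=\partial_{\theta_1}-\partial_{\theta_2},\quad X_w=\partial_{\phi_1}-\partial_{\phi_2},\quad R_z=\partial_{\theta_1}+\partial_{\theta_2},\quad R_w=\partial_{\phi_1}+\partial_{\phi_2}.$$
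The orbit space $P=M_0/T^5$ is a polygon with sides $E_0,\dots,E_m,\{w_1=0\},\{w_2=0\}$. The open set $\{w_1w_2\ne0\}\subset M_0$ is the product of $S$ and a 3-torus.

Let $M^\circ=\mathbb R^2_s\times\mathbb R^5$ be the universal cover of the union of the free orbits. A tensor on $M^\circ$ is *invariant* if its coefficients depend only on $s,\alpha,\beta$ and are $2\pi$-periodic in $\alpha$ and $\beta$. On $M_0$ this means invariance under the torus generated by $X_z,X_w,\partial_\chi$.

Let $\mathbb E=\mathbb R^5\oplus\mathbb R^{5*}$ be the space of constant sections along the orbits, with projection $\pi$ to $\mathbb R^5$. Let $\Gamma\subset Pin(\mathbb E)$ be the stabiliser of $d\alpha$ and $d\beta$. An element of $Pin(\mathbb E)$ which fixes a subspace pointwise lies in the Clifford algebra of the orthogonal subspace. The vectors orthogonal to $d\alpha,d\beta$ anticommute with $d$ on invariant forms. Hence $kd=\pm dk$ on invariant forms for $k\in\Gamma$.

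**Definition.** A *labelling* assigns to each side of $P$ a null vector $u\in\mathbb E$ with $\langle u,d\alpha\rangle,\langle u,d\beta\rangle\in\mathbb Z$. We require adjacent labels to be orthogonal and to have independent images under $\pi$.

A labelling gives a smooth local model at each $p\in P$. We take a neighbourhood of $p$ times $\mathbb R^5$, divide by $2\pi\mathbb Z\,\pi(u)$ for the labels $u$ of the sides through $p$, and collapse these circles over their sides. As radial coordinates we use the same functions on $P$ as for $M_0$.

There is a constant 2-form $B_p$ with $u=e^{B_p}\pi(u)e^{-B_p}$ for these labels. An invariant form, or section of the Clifford bundle, is *regular* at $p$ if its transform by $e^{-B_p}$ extends smoothly to the local model. For a structure form we ask that the extension be a structure form. The choice of $B_p$ is irrelevant, since two choices differ by a smooth form.

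The *standard labelling*, whose local models are those of $M_0$, is
$$u_j=\tfrac{m-j}{m}\partial_{\theta_1}+\tfrac jm\partial_{\theta_2}\ \text{ on }E_j,\qquad u_i'=\partial_{\phi_i}+d\theta_i\ \text{ on }\{w_i=0\}.$$

The next lemma adapts the T-duality of [CG] to degenerate orbits. That dualities can preserve smoothness at such orbits is familiar from [LM].

**Lemma 2.1.** *Let $\rho$ be a structure form which is regular at $p$ for labels $u$. Let $k\in\Gamma$ be such that the vectors $\pi(k(u))$ are independent. Then $k\rho$ is regular at $p$ for the labels $k(u)$.*

**Proof:** The claim is clear for constant B-fields. It is also clear for linear automorphisms of $\mathbb R^5$ preserving $\alpha$ and $\beta$, which act on invariant forms by multiples of elements of $\Gamma$. After composing with these, we may assume that $B_p=0$ and that $k$ fixes the labels at $p$.

Then $k$ and $k^{-1}$ lie in the algebra generated by $\mathbb R^5$ and the constant 1-forms annihilating the labels. All these generators are smooth on the local model. So $k$ extends as a smooth section of the $Pin(7,7)$-bundle. ∎

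## 2.2 The twisted differential

Let $W\subset\mathbb E$ be spanned by
$$x_1=\tfrac1{\sqrt2}(-X_z-X_w+d\phi_1-d\phi_2),\qquad x_2=-\partial_\chi+d\chi,$$
$$y_1=\tfrac1{\sqrt2}(X_z-X_w-d\phi_1+d\phi_2),\qquad y_2=\partial_\chi+d\chi .$$
These vectors are mutually orthogonal, with $x_i^2=-1$ and $y_i^2=1$. They are orthogonal to $d\alpha$, $d\beta$ and all standard labels, so they are regular. We also put $v=u_j-u_{j-1}$ and $v'=u_2'-u_1'$. These are null, and $\langle v,v'\rangle=2/m$.

For $1\le j\le m-1$ choose a torus-invariant Hermitian metric on $\mathcal O_S(E_j)$ for which the canonical section has norm 1 away from a small neighbourhood of $E_j$. Let $A_j$ be $d^c$ of the logarithm of this norm. It is a combination of $d\theta_1,d\theta_2$ with coefficients depending on $s$.

We normalise $d^c$ so that near a point of $E_j$, the form $A_j$ differs by a smooth form from a constant form $\ell_j$, with $\ell_j(u_i)=\delta_{ij}$ for the curves $E_i$ through that point. We arrange that $A_i$ and $A_j$ have disjoint supports for $|i-j|\ge2$, and that $z_1\leftrightarrow z_2$ exchanges $A_j$ and $A_{m-j}$. Define
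$$\mathcal A_j=A_j+\tfrac12A_j(X_z)X_w,\qquad \mathcal F_j=\{d,\mathcal A_j\}=dA_j+\tfrac12d\big(A_j(X_z)\big)X_w,$$
as operators on invariant forms.

The section $\mathcal A_j$ takes values in the span of $d\alpha$ and $v'$. The space spanned by $ds_1,ds_2,d\alpha,d\beta,v'$ is isotropic and orthogonal to $W$. Consequently $\mathcal F_j$ is a regular section of $\Lambda^2E$ which commutes with $d$, $W$, $d\beta$ and all $\mathcal A_i$, $\mathcal F_i$.

For $\varepsilon=(\varepsilon_1,\varepsilon_2)$ put
$$\bar a_1=\varepsilon_1(y_1+x_1),\quad \bar a_2=\varepsilon_2(y_2+x_2),\quad \bar a_{m-2}=\varepsilon_2(y_2-x_2),\quad \bar a_{m-1}=\varepsilon_1(y_1-x_1),$$
and $\bar a_j=0$ otherwise. Given real numbers $n_j=n_{m-j}$, let $a_j=\bar a_j+n_jd\beta$, with $a_0=a_m=0$. The $a_j$ are null, and consecutive ones are orthogonal because $m\ge6$. With $h=\exp(\sum a_j\mathcal A_j)$ we therefore have, on invariant forms,
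$$d_a:=h\,d\,h^{-1}=d+\sum a_j\mathcal F_j .$$
Although $h$ is singular, $d_a$ is regular, and $d_a^2=0$.

**Lemma 2.2.** *Let $\rho$ be a structure form which is regular for the standard labelling and satisfies $d_a\rho=\lambda\hat\rho$. Let $k\in\Gamma$ be such that the vectors $k(u_j-a_j)$ and $k(u_i')$ form a labelling. Then $\rho^*=kh^{-1}\rho$ is regular for this labelling, and $d\rho^*=\pm\lambda\widehat{\rho^*}$.*

**Proof:** The equation follows from equivariance. Near $p\in P$, write $A_j$ as $\ell_j$ plus a smooth form, with $\ell_j=0$ if $p\notin E_j$. The $a_j$ which occur near $p$ are mutually orthogonal. Hence $h$ is the product of two commuting factors, a regular one and the constant
$$h_p=\exp\Big(\sum a_j\big(\ell_j+\tfrac12\ell_j(X_z)X_w\big)\Big)\in\Gamma .$$
For the sides through $p$, the element $h_p^{-1}$ maps $u_j$ to $u_j-a_j$ and fixes $u'_i$. Now apply Lemma 2.1 to $kh_p^{-1}$. ∎

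## 2.3 The dual manifolds

**Proposition 2.3.** *Let $q$ be a positive multiple of $3$, let $p=q-1$, and put $\varepsilon_1^2=1/(mq)$, $\varepsilon_2^2=1/(mp)$. Let the $n_j$ be arbitrary. There is $k\in\Gamma$, of either prescribed parity, for which the labels of Lemma 2.2 define a compact simply connected smooth manifold $M$ with $b_2(M)=m-2$.*

**Proof:** The space $Z=\mathbb Rv\oplus\mathbb Rv'\oplus W$ has signature $(3,3)$, and $Pin(Z)\subset\Gamma$. Define $\varpi:Z\to\mathbb R^3$ by
$$v\mapsto e_1,\qquad v'\mapsto-pe_2-qe_3,$$
$$\bar a_1\mapsto2e_1+pe_2,\quad \bar a_2\mapsto e_2,\quad \bar a_{m-2}\mapsto2e_1-qe_3,\quad \bar a_{m-1}\mapsto e_3 .$$
The inverse of the metric of $Z$ is proportional to $2vv'+q\bar a_1\bar a_{m-1}+p\bar a_2\bar a_{m-2}\in\mathrm{Sym}^2Z$. This maps to zero in $\mathrm{Sym}^2\mathbb R^3$, so $\ker\varpi$ is maximal isotropic. Choose $k\in Pin(Z)$ which maps it to $Z\cap\ker\pi$. Then $\pi\circ k=\varpi$ on $Z$, for a suitable identification of $\ker d\alpha\cap\ker d\beta\subset\mathbb R^5$ with $\mathbb R^3$.

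The map $\pi\circ k$ annihilates $d\beta$. It sends the differences $v-a_j+a_{j-1}$ of consecutive labels to
$$-e_1-pe_2,\quad 3e_1+(p-1)e_2,\quad e_1+e_2,\quad -e_1+qe_3,\quad 3e_1-(q+1)e_3,\quad e_1+e_3,$$
and also to $e_1$ if $m>6$. These vectors are primitive and generate $\mathbb Z^3$. The vector $\varpi(v')$ is primitive too.

The pair $(d\alpha,d\beta)$ takes the value $(1,0)$ on the labels of the $E_j$, and $(0,1)$ on the other two. So the projected labels generate a lattice $\Lambda\subset\mathbb R^5$ of rank 5, and any two adjacent ones belong to a basis. Collapsing the corresponding circles in $P\times\mathbb R^5/2\pi\Lambda$ gives a smooth manifold $M$.

This manifold is the quotient of the moment-angle manifold of $P$, which is 2-connected [BP], by a free action of $T^{m-2}$. Hence $M$ is simply connected and $b_2(M)=m-2$.

To change the parity of $k$, exchange the images of $\bar a_1$ and $\bar a_{m-1}$. This composes $\varpi$ with a reflection. The differences become
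$$e_1-e_3,\quad e_1-e_2+e_3,\quad e_1+e_2,\quad -e_1+qe_3,\quad e_1-pe_2-qe_3,\quad 3e_1+pe_2,$$
and possibly $e_1$. Again they are primitive and generate $\mathbb Z^3$. ∎

# 3. Geometry

We now construct a solution of (0.1) on $M_0$ and determine its infinitesimal deformations. This allows us to solve the equation for $d_a$. A first order computation then shows that the holonomy becomes all of $G_2$.

## 3.1 A toric solution

Let $K(s)$ be a function whose Hessian $Q$ satisfies $0<Q<1$. Put
$$\omega_z=\sum Q_{ij}\,d\sigma_i\wedge d\theta_j,\qquad \omega_w=\sum(1-Q)_{ij}\,d\tau_i\wedge d\phi_j,\qquad B=\sum Q_{ij}\,d\theta_i\wedge d\phi_j .$$
We call $K$ *admissible* if $\omega_z$ and $\omega_w$ extend smoothly to $N$ and are positive along $S$ and $\mathbb C^2_w$ respectively.

In that case $\omega_z\pm\omega_w$ are the Hermitian forms of a single metric for the complex structures $I_\pm=I_z\oplus\pm I_w$. This is the generalised Kähler ansatz of [GHR] with potential $K-\frac12|\tau|^2$. The two Bismut connections have torsion $\pm H$, where $H=dB$. The equation of [HLRUZ] becomes
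$$\log\det Q-\log\det(1-Q)-2(s_1+s_2)=\text{const}. \tag{3.1}$$
Its left-hand side is a smooth function on $X$.

**Proposition 3.1.** *Equation (3.1) has an admissible solution, symmetric in $s_1,s_2$, for which both Bismut connections have non-abelian restricted holonomy.*

**Proof:** The product of two round 3-spheres gives a solution $K_0$ on the orbifold, with $\partial_iK_0=\frac12\log(1+e^{2s_i})$. Near the singular set we use the slice $|w_1|=|w_2|=1$, where $K_0=\frac14|z|^2+O(|z|^4)$.

Each Kähler class on $S$ contains a unique Ricci-flat ALE metric [J, §8.2]. We take a class invariant under $z_1\leftrightarrow z_2$. The metric then has a symmetric toric potential $K_S=\frac14|z|^2+O(|z|^{-2})$, with $\det\mathrm{Hess}\,K_S=e^{2(s_1+s_2)}$. Both expansions may be differentiated.

For small $\delta$ let $R=\delta^{2/3}$. Use a cut-off function to interpolate between $\delta^2K_S(z/\delta)$ on $|z|\le R$ and $K_0$ on $|z|\ge2R$. The result $K_\delta$ is admissible.

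Let $r$ be a weight comparable to $\delta+|z|$ near the exceptional set and to 1 elsewhere. Let $\|\cdot\|_\nu$ denote the weighted Hölder norms, of fixed high order, for growth $r^\nu$. We work with symmetric torus-invariant functions. Since $Q=O(r^2)$, the left-hand side of (3.1) for $K_\delta$ is $O(r^2)$ on $|z|\le2R$ and zero elsewhere. Its norm $\|\cdot\|_{-3}$ is $O(R^5)$.

The linearisation of (3.1) is the Chern Laplacian $\mathcal C_\delta$ of $I_+$. We claim that, uniformly for small $\delta$,
$$\|f\|_{-1}+|c|\lesssim\|\mathcal C_\delta f-c\|_{-3}$$
for $f$ of mean zero and $c\in\mathbb R$. Otherwise there is a sequence with $\delta\to0$ for which the left-hand side is 1 and the right-hand side tends to 0.

On the orbifold, a limit satisfies $\mathcal C_0f=c$ and $f=O(r^{-1})$. The singularity has codimension 4 and is removable. The maximum principle and the normalisation give $c=0$ and $f=0$.

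By the Schauder estimates, $r|f|$ must then stay away from zero at points where $r\to0$. Rescaling there gives a non-zero harmonic function bounded by a multiple of $r^{-1}$, on $S$ or on $(\mathbb C^2\setminus0)/\mathbb Z_m$. No such function exists, which proves the claim. The operator $(f,c)\mapsto\mathcal C_\delta f-c$ has index zero, so it is uniformly invertible.

On the ball $\|f\|_{-1}\lesssim R^5$, the non-linear terms have Lipschitz constant $O(\delta^{-3}R^5)=O(\delta^{1/3})$. The contraction principle gives an admissible solution $K_\delta+f$, which is smooth by elliptic regularity.

After rescaling lengths by $\delta^{-1}$ near the exceptional set, the Hermitian structures converge to $S\times\mathbb C^2$. The Bismut connections converge to its Levi-Civita connection, whose holonomy is $SU(2)$. So for small $\delta$ there are two contractible loops whose holonomies do not commute. ∎

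We fix such a solution and put
$$x_0=\tfrac1{\sqrt2}(-R_z-R_w+d\beta),\qquad y_0=\tfrac1{\sqrt2}(R_z-R_w-d\beta).$$
An invariant form has *weight* $(p,q)$ if it depends on the angles through the factor $e^{i(p\alpha+q\beta)}$.

**Proposition 3.2.** *The manifold $M_0$ carries an invariant odd solution $\rho$ of (0.1), with $\lambda=\sqrt2$ and $H=dB$, which has the following properties.*

(i) *Multiplication by $e^B$ identifies smooth invariant forms on $M_0$ with regular forms for the standard labelling, and $d_H$ with $d$.*

(ii) *The holonomy of $\nabla^\pm$ is $SU(2)$. Under (i), the spaces of parallel vectors are $U_+=\mathrm{span}(x_0,x_1,x_2)$ and $U_-=\mathrm{span}(y_0,y_1,y_2)$.*

(iii) *$\rho=\mathrm{Re}(\Phi+\Phi')$, where $\Phi$ has weight $(0,1)$ and $\Phi'$ has weight $(1,0)$. On the 3-torus over any toric fixed point of $S$, the form $\Phi$ restricts to a non-zero multiple of $e^{i\beta}\big(\sqrt2\,d\chi+i(d\phi_1-d\phi_2)\big)$.*

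**Proof:** The generators $\partial_{\sigma_i}+\partial_{\tau_i}$ of $\mathbb R^2$ are orthonormal Killing fields. They are the gradients of $t_i=\tau_i+\partial_iK$. Thus $N=X\times\mathbb R^2$ isometrically, and $H$ is pulled back from $X$. Put $t=(t_1+t_2)/\sqrt2$ and $\chi=(t_1-t_2)/\sqrt2$. We identify $M_0$ with $\{t=0\}$, with $\chi$ made periodic.

Let $F_8=\frac12\log\det Q-\sigma_1-\sigma_2$. This has the form $F-\sqrt2\,t$ with $F$ smooth on $X$. By (3.1), both Lee forms equal $2dF_8$. The holomorphic volume forms $dz_1dz_2dw_1dw_2$ for $I_+$ and $dz_1dz_2d\bar w_1d\bar w_2$ for $I_-$ have norm proportional to $e^{-2F_8}$.

These are Strominger's conditions [St, IP]. They imply that the associated unit pure spinors satisfy
$$\nabla^\pm\eta_\pm=0,\qquad (dF_8\pm\tfrac12H)\eta_\pm=0 .$$
As $I_+$ and $I_-$ induce the same orientation, $\eta_+$ and $\eta_-$ have the same chirality. Let a vector $x$ on $M_0$ act on these half-spinors by $\partial_t\cdot x$. The equations become (0.2) with $\lambda_\pm=\sqrt2$. We take $\Psi_\pm=\sqrt2\,\mathrm{Re}\,\eta_\pm$.

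For (i) we need $B-B_p$ to be smooth over each $p\in P$. On $\{w_1w_2\neq0\}$ this holds because $\sum_iQ_{ij}d\theta_i$ is the metric dual of $\partial_{\theta_j}$. Elsewhere it holds for $K_0$ by inspection, and $K-K_0$ is a smooth function of the squared moduli of the vanishing coordinates.

The vectors $I_\pm\partial_t$, $I_\pm\partial_\chi$ and $\partial_\chi$ are $\nabla^\pm$-parallel. Conjugation by $e^B$ turns them into the $x_i$ and $y_i$. So the holonomy lies in $SU(2)$, and Proposition 3.1 gives equality.

An odd bispinor on $M_0$ is the contraction with $\partial_t$ of the corresponding bispinor on $N$. The bispinors of $\eta_+$ with $\eta_-$ and $\bar\eta_-$ are the two pure forms of the generalised Kähler structure. Hence $\rho=\mathrm{Re}(\Phi+\Phi')$, where $\Phi$ and $\Phi'$ are non-zero constant multiples of
$$\partial_t\lrcorner\,(e^{\pm i\omega_z}\wedge dw_1\wedge dw_2)\quad\text{and}\quad\partial_t\lrcorner\,(e^{\pm i\omega_w}\wedge dz_1\wedge dz_2). \tag{3.2}$$
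This gives (iii). ∎

From now on we use the identification (i) without comment.

We shall need one discrete symmetry. Let $\varsigma$ exchange $(z_1,w_1)$ with $(z_2,w_2)$ and reverse $\chi$. It preserves the orientation, and $\varsigma^*\rho=-\rho$ by (3.2). The element $y_1y_2$ multiplies $\eta_-$, and hence each of $\Phi,\Phi'$, by $\pm i$. Let $\kappa$ be a rotation generated by $R_z,R_w$ which undoes this by shifting each of $\alpha,\beta$ by $\pm\pi/2$. Define
$$\Theta=-\varsigma^*\kappa^*y_1y_2 .$$
On invariant forms, $\Theta$ is an isometry which fixes $\rho$ and commutes with $d$, $\Box$ and the companion map. By conjugation it acts as
$$x_i\mapsto-x_i,\quad y_i\mapsto y_i\quad(i=1,2),\qquad d\beta\mapsto d\beta,\qquad\mathcal F_j\mapsto\mathcal F_{m-j}.$$
Therefore $\Theta$ commutes with $d_a$. On weight $(p,q)$ we have $\Theta^2=-(-1)^{p+q}$, so $\Theta$-invariant forms involve only weights with $p+q$ odd.

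## 3.2 Infinitesimal deformations

Let $\mathcal H$ be the space of invariant bispinors with $D^2=\lambda^2$ which involve only weights with $p+q$ odd. By (1.1), on invariant bispinors $x_1,x_2$ anticommute with $D_+$ and $y_1,y_2$ anticommute with $D_-$.

The parallel spinors are $\mathbb R\Psi_\pm\oplus U_\pm\Psi_\pm$. The spinors $\Psi_+$ and $x_0\Psi_+$ span the real and imaginary parts of $\eta_+$, so they satisfy (1.2) with $\nu=\lambda$. The spinors $x_1\Psi_+$ and $x_2\Psi_+$ satisfy it with $\nu=-\lambda$. The same holds on the second factor.

Products of parallel spinors, multiplied by $e^{-F}$, thus span a subspace $\mathcal P\subset\mathcal H$. Let $\mathcal N$ be its orthogonal complement in $\mathcal H$, and $\Pi$ the orthogonal projection onto $\mathcal N$. Superscripts, as in $\mathcal N^{+-}$, give the signs of $D_+$ and $D_-$.

**Lemma 3.3.**

(i) *The elements of $\mathcal N$ take values in $U_+^\perp\Psi_+\otimes U_-^\perp\Psi_-$. The projection $\Pi$ commutes with $D_\pm$, $U_\pm$ and $L$. Moreover $\Pi G=0$, and $L=C+\lambda$ on $\mathcal N$.*

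(ii) *Only the weights $\pm(1,0)$ and $\pm(0,1)$ occur in $\mathcal H$. On $\mathcal H$ we have $\mathcal L_{x_0}=x_0D_+=D_+x_0$ and $\mathcal L_{y_0}=-y_0D_-=-D_-y_0$.*

**Proof:** (i) Let $\Psi$ be one of the four parallel spinors above. The projection onto $\Psi\otimes\Delta$ commutes with $D_-$, and hence with $D^2$. By (1.2), a section $e^{-F}\Psi\otimes\psi$ has $D^2=\lambda^2$ only if $\psi$ is parallel. The same applies to the other factor, which gives the first assertion. The rest follows, since $D_\pm$ and $U_\pm$ preserve $\mathcal H$ and $\mathcal P$.

(ii) On weight $(p,q)$ we have $\mathcal L_{x_0}=-i\lambda(p+q)$ and $\mathcal L_{y_0}=i\lambda(p-q)$. By (1.1), the self-adjoint operators
$$D_+'=D_++\mathcal L_{x_0}x_0,\qquad D_-'=D_--\mathcal L_{y_0}y_0$$
anticommute with $x_0$ and $y_0$ respectively. Hence
$$D^2=D_+'^2+\lambda^2(p+q)^2=D_-'^2+\lambda^2(p-q)^2 .$$
This is the geometric form of the $\mathcal N=2$ unitarity bound. On $\mathcal H$ it forces $|p\pm q|=1$ and $D'_\pm=0$. ∎

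**Proposition 3.4.** *The weight $(1,0)$ does not occur in $\mathcal N$. The elements $\mathbf b_j=\Pi\mathcal F_j\Phi$, $1\le j\le m-1$, form a complex basis of the weight $(0,1)$ part of $\mathcal N^{--}$. Moreover $\Pi(d\beta\,\mathcal F_j\Phi)=i\lambda\mathbf b_j$.*

**Proof:** Replace $D_\pm$ by $D_\pm'$ in the formula for $d$. On forms of weight $(0,1)$ this gives
$$d'=d+i(R_z-d\beta).$$
We have $d'^2=0$, and the Laplacian of $d'$ is $D^2-\lambda^2$. So the cohomology of $d'$ consists of two copies, one of each parity, of the weight $(0,1)$ part of $\mathcal H$.

We compute it by localisation, as in [Wn, AB]. Where $R_z\ne0$, the operator $\{d',R_z^\flat\wedge\}=dR_z^\flat+i|R_z|^2$ is invertible, so the complex is acyclic there. By Mayer–Vietoris we may restrict to $\{w_1w_2\ne0\}$, which contains the zeros of $R_z$. The cohomology is therefore
$$e^{i\beta}\,\mathcal R\otimes\Lambda^*(d\phi_1,d\phi_2,d\chi),$$
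where $\mathcal R$ is the cohomology of $d+iR_z\lrcorner$ on torus-invariant forms on $S$.

The surface $S$ has no odd cohomology, and the $dA_j$ give a basis of $H^2(S)$. Thus $\mathcal R$ is an even algebra with basis $1$ and $f_j=dA_j+iA_j(R_z)$. By localisation it is also the cohomology of the zero set of $R_z$. So an element of $\mathcal R$ is invertible if it is non-zero at every toric fixed point. The odd operator $R_z\lrcorner$ vanishes on $\mathcal R$, and hence $d$ acts on $d'$-cohomology as $i\,d\beta$.

The weight $(0,1)$ part of $\mathcal P$ contributes eight dimensions. It contains the eight forms obtained from $\Phi$ by applying $x_2$, $y_2$ and $d$. By Proposition 3.2 (iii), their classes restrict to a basis over each fixed point. They therefore form a basis of the cohomology as an $\mathcal R$-module. In particular, the classes $f_j[\Phi]$ are independent modulo $\mathcal P$.

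Now $f_j\Phi$ is cohomologous to $(\mathcal F_j+iA_j(R_z))\Phi$, and $\Pi$ annihilates any function times $\Phi$. Hence the harmonic representative of $f_j[\Phi]$ is $\mathbf b_j$ modulo $\mathcal P$, and the $\mathbf b_j$ are independent.

Since $\mathcal F_j\in\Lambda^2E$ commutes with $d$, we have $L\mathcal F_j\rho=0$. So $C\mathbf b_j=-\lambda\mathbf b_j$, which means $\mathbf b_j\in\mathcal N^{--}$. The operators $x_2,y_2$ permute the four joint eigenspaces of $D_\pm$ transitively. Each of these thus has dimension $(8m-8)/8=m-1$ in weight $(0,1)$, and the $\mathbf b_j$ form a basis. As $d\beta$ acts as $-id$, we get $\Pi(d\beta\,\mathcal F_j\Phi)=-iC\mathbf b_j=i\lambda\mathbf b_j$.

In weight $(1,0)$ we have $d'=d+iR_w$. On $\{z_1z_2\ne0\}$, the transform by $e^{-\sum d\theta_i\wedge d\phi_i}$ turns this into $d+i(R_w-d\alpha)$ acting on smooth forms. The same argument applies with $\mathbb C^2_w$ in place of $S$. The cohomology has dimension eight and is exhausted by $\mathcal P$. ∎

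Consequently $\mathcal N^{--}$ has the real basis
$$b_j=\Pi\mathcal F_j\rho=\mathrm{Re}\,\mathbf b_j,\qquad b_j'=\Pi(d\beta\,\mathcal F_j\rho)=\lambda\,\mathrm{Re}(i\mathbf b_j).$$
The space $\mathcal P^{--}$ is spanned by the $x_iy_j\rho$ with $i,j\in\{1,2\}$, and $\Theta$ acts on it by $-1$. Hence the $\Theta$-invariant part of the space $\mathcal K$ of Proposition 1.2, among invariant forms, is
$$\mathcal K^\Theta=\mathrm{span}\{\,b_j+b_{m-j},\ b_j'+b_{m-j}'\,\}. \tag{3.3}$$

## 3.3 The twisted problem

**Proposition 3.5.** *For small $\varepsilon$ there are numbers $\lambda(\varepsilon)$, $n_j(\varepsilon)$ and smooth invariant structure forms $\rho_\varepsilon$ on $M_0$ with*
$$d_a\rho_\varepsilon=\lambda(\varepsilon)\hat\rho_\varepsilon .$$
*They depend smoothly on $\varepsilon$ in the $C^2$-topology and reduce to $\lambda,0,\rho$ at $\varepsilon=0$.*

**Proof:** We work with invariant forms fixed by $\Theta$. Let $\mathcal G\subset\ker L$ consist of those of the form $Ge+\sum c_j\mathcal F_j\rho$. Choose $c$ as in Proposition 1.2 (iii), and $l$ large.

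Our unknowns are $\psi\perp\ker L$ and $\gamma\in\mathcal G$, both of class $L^2_{l+1}$, together with $\lambda'\in\mathbb R$ and the $n_j$. Put $\rho'=\rho+\psi$ and
$$\Xi=d_a\rho'-\lambda'\widehat{\rho'}+\Box\gamma,$$
where $\Box$ belongs to $\rho$. Since $d_a^2=0$, the expression $(1+c\Box d_a)\Xi$ is of first order. It defines a smooth map into $L^2_l$. At $\varepsilon=0$ its derivative in the unknowns is
$$(1+cC')\Big(L\dot\psi+\dot\gamma-\dot\lambda'\rho+\sum\dot n_j\,d\beta\,\mathcal F_j\rho\Big).$$
By Proposition 1.2 (i) and (3.3), the last two terms project isomorphically onto a complement of $\mathcal G$ in $\ker L$. By Proposition 1.2 (iii), the derivative is then an isomorphism. The implicit function theorem solves $(1+c\Box d_a)\Xi=0$ for small $\varepsilon$.

This equation implies $d_a\Box\Xi=0$, and so
$$(\Box d_a\Box d_a+d_a\Box d_a\Box)\Xi=c^{-2}\Xi .$$
The operator on the left is a small perturbation of $D^2$. Hence $\Xi=0$.

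It remains to show that $\gamma=0$. By Proposition 1.2 (ii) we can write $\gamma=Ge+\sum c_j\mathcal F_j\rho$, with $e$ invariant and $\|e\|_{L^2_1}+\sum|c_j|\lesssim\|\gamma\|_{L^2}$. The operator
$$Y=\{d_a,e\}+\sum c_j\mathcal F_j$$
commutes with $d_a$, and is the sum of a Lie derivative and a section of $\Lambda^2E$. It therefore preserves the integral of the invariant pairing of forms, as well as the volume functional, whose gradient is the companion [W, §1.6]. It follows that $Y\rho'$ pairs to zero with $d_a\rho'-\lambda'\widehat{\rho'}=-\Box\gamma$. In other words $(Y\rho',\gamma)_{L^2}=0$. But
$$\|Y\rho'-\gamma\|_{L^2}\lesssim(|a|+\|\psi\|_{C^1})\|\gamma\|_{L^2},$$
so $\gamma=0$ for small $\varepsilon$.

Finally, $\psi$ solves the quasilinear system $d_a\rho'=\lambda'\widehat{\rho'}$, $d_a\widehat{\rho'}=0$, $G^*\psi=0$. Its symbol is injective for small $\varepsilon$ by Proposition 1.2 (iv). Hence $\rho_\varepsilon=\rho'$ is smooth. ∎

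## 3.4 The holonomy

The connection $\nabla^+$ can be recovered from the bracket $[e,f]=[\{d_H,e\},f]$. Namely, $\nabla^+_yx$ is the $V_+$-component of $[y,x]$, and symmetrically for $\nabla^-$ [Hi]. Since $d_a$ differs from $d$ by a regular section of $\Lambda^3E$, the same formula, applied to $d_a$ and the splitting of $\rho_\varepsilon$, defines smooth metric connections over $M_0$. On invariant sections they correspond, under $kh^{-1}$, to the connections $\nabla^\pm$ of the form $\rho^*$ of Lemma 2.2.

Write $\rho_\varepsilon=\xi_\varepsilon\rho$, where $\xi_\varepsilon$ is an invariant section of the $\mathbb R_{>0}\times Spin(7,7)$-bundle, smooth in $\varepsilon$, with $\xi_0=1$. We use $\xi_\varepsilon$ to transport the two connections to the fixed bundles $V_\pm$, and denote them by $\nabla^\varepsilon$. A dot denotes the derivative at $\varepsilon=0$ in the direction $(1,1)$.

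We identify a $V_+$-valued 1-form $\zeta$ with the bispinor $-\frac12e^{-F}\sum\zeta(e_i)\Psi_+\otimes e_i\Psi_-$, and similarly for $V_-$. By (1.3) and Lemma 3.3 (i),
$$\Pi\nabla^0x=0\ \text{ for all }x\in\Gamma(V_+),\qquad \Pi\zeta=0\ \text{ if }\zeta\text{ takes values in }U_+. \tag{3.4}$$

**Lemma 3.6.** *The map $o(x)=\Pi\dot\nabla x$ is injective on $U_+$. The same holds on $U_-$.*

**Proof:** Differentiate the equation of Proposition 3.5 and apply $\Pi$. This gives
$$(C+\lambda)\Pi\dot\rho+\sum\dot n_jb_j'+\sum_{i=1,2}x_i(b_i-b_{m-i})+\sum_{i=1,2}y_i(b_i+b_{m-i})=0 .$$
The component in $\mathcal N^{--}$ shows that $\dot n_j=0$. The component in $\mathcal N^{+-}$ gives
$$\lambda(\Pi\dot\rho)^{+-}=-x_1(b_1-b_{m-1})-x_2(b_2-b_{m-2}). \tag{3.5}$$
This is non-zero. Indeed, $x_0x_1x_2$ acts as a sign on $U_+^\perp\Psi_+$, and $x_0\mathbf b_j=i\mathbf b_j$ by Lemma 3.3 (ii). So the vanishing of (3.5) would be a complex linear relation among the $\mathbf b_j$.

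Formula (1.3) is local and covariant, so it holds for $d_a$ and $\rho_\varepsilon$ on invariant sections. Apply it to $\xi_\varepsilon^{-1}\{d_a,x\}\xi_\varepsilon\rho$ with $x\in U_+$, and differentiate. The variation of $\xi_\varepsilon^{-1}x\,\xi_\varepsilon$ contributes a gauge term, which $\Pi$ annihilates. With $T=\sum\dot a_j\mathcal F_j$ we obtain
$$o(x)=\Pi\big(\{T,x\}\rho+[\mathcal L_x,\dot\xi]\rho\big).$$
For $i=1,2$, the operator $\mathcal L_{x_i}$ vanishes on invariant forms. Hence
$$o(x_i)=\sum_j\langle\dot a_j,x_i\rangle b_j=-2(b_i-b_{m-i}).$$
These are independent elements of $\mathcal N^{--}$.

For $x_0$, consider the smooth functions $\mu_j=\langle\mathcal A_j,x_0\rangle$. Then
$$\{T,x_0\}\rho=\sum\dot a_j\,d\mu_j\,\rho=-G\Big(\sum\mu_j\dot a_j\Big),$$
which $\Pi$ annihilates. Next, $\mathcal L_{x_0}\rho=\lambda x_0\rho$. Only the part of $\dot\xi$ in $U_+^\perp\otimes U_-^\perp$ contributes to $\Pi\dot\xi x_0\rho$ and to $\Pi\dot\xi\rho$, and this part anticommutes with $x_0$ on bispinors. So $\Pi\dot\xi x_0\rho=-x_0\Pi\dot\rho$, and Lemma 3.3 (ii) yields
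$$o(x_0)=x_0(D_++\lambda)\Pi\dot\rho .$$
By (3.5), this has a non-zero component in $\mathcal N^{+-}$. Hence $o$ is injective on $U_+$.

For $U_-$ the argument is the same, with $b_i+b_{m-i}$ and $\mathcal N^{-+}$ in place of $b_i-b_{m-i}$ and $\mathcal N^{+-}$. ∎

## 3.5 Examples

**Theorem 3.7.** *For every integer $b\ge4$, and for each of the two types, there is a compact simply connected 7-manifold $M$ with $b_2(M)=b$ which carries a weakly integrable generalised $G_2$-structure of that type, with closed torsion $H\ne0$ and*
$$\mathrm{Hol}(\nabla^+)=\mathrm{Hol}(\nabla^-)=G_2 .$$

**Proof:** Let $m=b+2$ and take $\varepsilon$ as in Proposition 2.3. As $q\to\infty$ we have $\varepsilon\to0$ and $\varepsilon_2/\varepsilon_1\to1$. For large $q$, Propositions 3.5 and 2.3 and Lemma 2.2 provide a manifold $M$ with the required topology and a regular structure form $\rho^*$ of the prescribed parity.

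On the free orbits write $\rho^*=e^{B^*}\wedge\rho_0^*$, where $\rho^*_0$ has no B-field. The metric, $\rho_0^*$ and $H=dB^*$ are unchanged by the constant shifts $B_p$. They are therefore smooth on $M$, and they solve (0.1) with constant $\pm\lambda(\varepsilon)\ne0$. We have $H\neq0$, since $(dF+\lambda_+)\Psi_+=0$ would force $\lambda_+=0$.

Suppose that $\mathrm{Hol}(\nabla^+)\neq G_2$ for infinitely many $q$. The holonomy is not trivial. Indeed, a complete simply connected manifold with a flat metric connection of skew torsion is a product of Lie groups and 7-spheres (Cartan–Schouten, see [AF]), and so has $b_2=0$.

As $\mathfrak g_2$ is simple, the normaliser of the holonomy algebra is then a proper subgroup of $G_2$. The bundle of holonomy algebras is parallel and invariant under the 3-torus. Since $M$ is simply connected, we obtain an invariant parallel reduction to the identity component of the normaliser, and hence to a maximal connected subgroup of $G_2$. Such a subgroup is $SU(3)$, $SO(4)$ or the irreducible $SO(3)$. So one of the following invariant parallel objects exists:

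1. a unit vector field;
2. a field of 3-planes;
3. a bundle of irreducible subalgebras $\mathfrak{so}(3)\subset\mathfrak{so}(7)$.

By duality this object becomes $\nabla^\varepsilon$-parallel on the free orbits of $M_0$. Its derivative is bounded and the remaining orbits have codimension at least two, so it extends over $M_0$. Along a subsequence we are always in the same case, and the objects converge uniformly to a $\nabla^0$-parallel one. Note that $\nabla^\varepsilon=\nabla^0+\varepsilon_1(\dot\nabla+o(1))$.

In the first case the unit vectors $x_\varepsilon$ converge to a unit vector $x\in U_+$. Then $\varepsilon_1^{-1}\nabla^0x_\varepsilon\to-\dot\nabla x$. By (3.4) we get $\Pi\dot\nabla x=0$, contradicting Lemma 3.6.

In the second case the projections $J_\varepsilon$ onto the 3-planes converge to the projection $J$ onto $U_+$, which is the only parallel 3-plane. For $x\in U_+$ we find $\varepsilon_1^{-1}\nabla^0(J_\varepsilon x)\to-(1-J)\dot\nabla x$. Again (3.4) gives $\Pi\dot\nabla x=0$, a contradiction.

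In the third case the holonomy algebra $\mathfrak{su}(2)$ of $\nabla^0$ normalises an irreducible $\mathfrak{so}(3)\subset\mathfrak{so}(7)$, and hence equals it. This is impossible, since $\mathfrak{su}(2)$ fixes $U_+$.

Thus $\mathrm{Hol}(\nabla^+)=G_2$ for all large $q$. The same argument applies to $\nabla^-$. ∎

**Remark:** In these examples the parallel spinors are unique up to sign, so $g$ and $H$ determine $\rho$ up to a constant factor. The construction does not decide whether full holonomy can occur with $b_2\le3$, and we make no claim about the integrality of $[H]$.
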